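\documentclass[reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[A short proof of uniform moment propagation]{A short proof of
  uniform moment propagation for the Becker-D\"oring equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Ca\~nizo, Einav and Lods that
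  algebraic and stretched exponential moments of subcritical solutions
  to the Becker-D\"oring equations stay bounded for all time. It
  combines one explicit barrier with an integral bound on the monomer
  density, and makes no use of convergence to equilibrium.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

The subject of this note is the Becker-D\"oring system
\begin{subequations}
  \label{eq:BD}
  \begin{align}
    \label{eq:BD1}
    \ddt c_i &= W_{i-1}-W_i, \qquad i\geq 2,\\
    \label{eq:BD2}
    \ddt c_1 &= -W_1-\sum_{i=1}^\infty W_i,
  \end{align}
\end{subequations}
with fluxes
\begin{equation*}
  W_i := a_i c_1c_i-b_{i+1}c_{i+1}, \qquad i\geq 1.
\end{equation*}
Here $c_i(t)\geq0$ is the concentration at time $t$ of clusters made of
$i$ particles. Such a cluster absorbs a monomer at rate $a_ic_1$ and,
if $i\geq2$, releases one at rate $b_i$. The system originates in
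nucleation theory \cite{BD35}. Its rigorous study began with
\cite{BC88,BCP86} and is surveyed in \cite{HY}.

Ca\~nizo, Einav and Lods \cite{CEL} proved that, below the critical
density, algebraic and stretched exponential moments which are finite
at $t=0$ are bounded on $[0,\infty)$. Their proof, the only one we know
of, depends on quantitative rates of convergence to equilibrium. Our
aim is to derive their result directly from the equations.

\subsection{A reminder on equilibria and long-time behaviour}

As in \cite{BCP86}, a \emph{solution} is a sequence
$\bm c=(c_i)_{i\geq1}$ of non-negative continuous functions on
$[0,\infty)$ such that $\sum_i ic_i$ is locally bounded,
$\sum_i(a_ic_i+b_{i+1}c_{i+1})$ is locally integrable, and
\eqref{eq:BD} holds in time-integrated form. Every solution conserves
its \emph{density} \cite[Corollary 2.6]{BCP86}:
\begin{equation}
  \label{eq:density}
  \sum_{i=1}^\infty ic_i(t)=\sum_{i=1}^\infty ic_i(0)=:\varrho,
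  \qquad t\geq0.
\end{equation}
This is the only result that we quote in the proofs of our theorems.

The equilibria are the sequences $(Q_iz^i)_{i\geq1}$ of finite density,
where
\[
  Q_1=1,\qquad b_{i+1}Q_{i+1}=a_iQ_i .
\]
Let $z_s$ be the radius of convergence of $\sum_i iQ_iz^i$, and let
$\varrho_s:=\sum_i iQ_iz_s^i\in[0,\infty]$ be the \emph{critical
density}. Leaving aside the zero solution, we call a solution
\emph{subcritical} if $0<\varrho<\varrho_s$. There is then exactly one
$\overline z\in(0,z_s)$ with
\[
  \sum_{i=1}^\infty iQ_i\overline z^{\,i}=\varrho .
\]
Under suitable hypotheses $c_i(t)\to Q_i\overline z^{\,i}$ as
$t\to\infty$ \cite{BC88,BCP86}, and rates for this convergence can be
found in \cite{C07,CEL17,JN03,MP16}.

\subsection{Main results}

We assume throughout that the coefficients are positive, that
\begin{equation}
  \label{eq:a}
  a_i\leq \overline a\,i^\gamma \quad (i\geq1)
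  \qquad\text{for some $\overline a>0$ and $0\leq\gamma\leq1$,}
\end{equation}
and that
\begin{equation}
  \label{eq:b}
  \lim_{i\to\infty}\frac{b_{i+1}}{a_i}
  =\lim_{i\to\infty}\frac{Q_i}{Q_{i+1}}=z_s\in(0,\infty).
\end{equation}
In particular $a_i$ and $b_i$ are $O(i)$, so that by \eqref{eq:density}
every solution satisfies
\begin{equation}
  \label{eq:flux}
  \sup_{t\geq0}\ \sum_{i=1}^\infty
  \bigl(a_ic_i+b_{i+1}c_{i+1}+|W_i|\bigr)<\infty .
\end{equation}

\begin{thm}[\textit{\textbf{Algebraic moments}}]
  \label{thm:alg}
  Assume \eqref{eq:a} and \eqref{eq:b}, and let $0<\varrho<\varrho_s$
  and $k\geq1$. There is a constant $C$, depending only on $k$,
  $\varrho$ and the coefficients, such that every solution of density
  $\varrho$ satisfies
  \[
    M_k(t):=\sum_{i=1}^\infty i^kc_i(t)\leq C\bigl(1+M_k(0)\bigr)
    \qquad\text{for all $t\geq0$.}
  \]
\end{thm}

\begin{thm}[\textit{\textbf{Stretched exponential moments}}]
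  \label{thm:exp}
  Assume \eqref{eq:a} and \eqref{eq:b}, and let $0<\varrho<\varrho_s$,
  $\alpha>0$ and $\mu\in(0,1)$ with $\mu\leq1-\gamma$. There is a
  constant $C$, depending only on $\alpha$, $\mu$, $\varrho$ and the
  coefficients, such that every solution of density $\varrho$ satisfies
  \[
    \mathcal E_\mu(t):=\sum_{i=1}^\infty \exp(\alpha i^\mu)\,c_i(t)
    \leq C\bigl(1+\mathcal E_\mu(0)\bigr)
    \qquad\text{for all $t\geq0$.}
  \]
\end{thm}

The constants are explicit; see \eqref{eq:final}. These statements
contain Theorems 1.1 and 1.2 of \cite{CEL}. (As there, a stretched
exponential moment has $\mu<1$. The endpoint $\gamma=0$, $\mu=1$ is the
subject of Remark \ref{rem:endpoint}.) They are also somewhat stronger.
The bound is linear in the initial moment, and the following hypotheses
of \cite{CEL} are not needed: $k\geq\max\{2-\gamma,1+\gamma\}$, the
lower bound on $a_i$ when $\gamma=1$, the bound
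$b_i\leq\overline b\,a_i$, and the monotonicity of $Q_iz_s^i$.

\subsection{Method of proof}

Fix $\omega\in(\overline z,z_s)$. The argument of \cite{CEL} divides
time in two. The convergence rates of \cite{C07} (for $\gamma<1$) and
\cite{CEL17} (for $\gamma=1$) provide a time $T$ after which
$c_1\leq\omega$. A finite-time moment estimate covers $[0,T]$. On
$[T,\infty)$ the tails $G_j=\sum_{i\geq j}c_i$ are compared with a
stationary supersolution, which is built recursively from $\bm c(T)$
and whose moments must in turn be estimated.

We keep the idea of comparing tails, but we do not look for $T$. For a
weight $\phi$ we use, on the whole time axis, the barrier
\[
  A+\frac{B}{\phi_j^2}\,
  \exp\Bigl(K\int_0^t(c_1(s)-\omega)_+\dd s\Bigr),
\]
where $x_+=\max\{x,0\}$ and $A,B,K$ are constants. All that we need to
know about $c_1$ is then that $(c_1-\omega)_+$ has a bounded time
integral. This is much easier than convergence to equilibrium. Whenever
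$c_1>\omega$, there is not enough mass for the first few reactions all
to be near balance, and a single one of them dissipates enough free
energy.

Several ingredients come from earlier work. Maximum principles for tail
sums go back to Ball and Carr \cite{BC88}; see also \cite{C05}. The
tails $G_j$ were used by Lauren\c cot and Mischler \cite{LM02} to prove
uniqueness, and their use for moment bounds is due to \cite{CEL}. The
free energy computation is a version of the $H$-theorem of
\cite{BCP86}. The idea that a large $c_1$ forces dissipation, and so
can persist only for a limited total time, is due to Jabin and
Niethammer \cite{JN03}, who bounded exponential moments with a loss in
the exponent; it also appears in \cite{CEL17}. Finally, our choice of
$A$ and $B$ is the splitting used to prove the Marcinkiewicz
interpolation theorem. Interpolation between weighted spaces was
applied to the linearised equations by Murray and Pego \cite{MP16}. Our
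contribution is the time-dependent barrier, which joins these ideas
with no loss in the weight.

\subsection{Organization of the paper}

Section \ref{sec:tail} bounds moments in terms of the time integral of
$(c_1-\omega)_+$. Section \ref{sec:moments} bounds this integral and
concludes the proofs of Theorems \ref{thm:alg} and \ref{thm:exp}.

\section{Tail density and an explicit barrier}
\label{sec:tail}

The \emph{tail density} of a solution $\bm c$ of density $\varrho$ is
\[
  G_j(t):=\sum_{i=j}^\infty c_i(t)\leq\frac{\varrho}{j},\qquad j\geq1.
\]
Sum the integrated form of \eqref{eq:BD1} over $j\leq i\leq n$ and let
$n\to\infty$. Since $\int_0^tW_n\to0$ by \eqref{eq:flux}, we find that
for $j\geq2$ the function $G_j$ is continuously differentiable, with
\begin{equation}
  \label{eq:G}
  \ddt G_j=W_{j-1}=a_{j-1}c_1\,(G_{j-1}-G_j)-b_j\,(G_j-G_{j+1}).
\end{equation}
We treat both kinds of moments at once.

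\begin{dfn}[\textit{\textbf{Admissible weight}}]
  \label{def:weight}
  Given a positive, strictly increasing sequence $(\phi_j)_{j\geq1}$,
  put $v_j:=\phi_j^{-2}$ and $d_j:=v_j-v_{j+1}>0$. We call $\phi$
  \emph{admissible} if
  \begin{equation}
    \label{eq:admissible}
    \lim_{j\to\infty}\frac{d_j}{d_{j-1}}=1
    \qquad\text{and}\qquad
    K:=\sup_{j\geq2}\frac{a_{j-1}d_{j-1}}{v_j}<\infty .
  \end{equation}
\end{dfn}

For the rest of this section we fix an admissible $\phi$ and a number
$\omega\in(0,z_s)$. By \eqref{eq:b} and \eqref{eq:admissible} there is
$N\geq1$, depending only on $\phi$, $\omega$ and the coefficients, such
that
\begin{equation}
  \label{eq:N}
  b_jd_j\geq\omega\,a_{j-1}d_{j-1}\qquad\text{for all $j>N$.}
\end{equation}
We also set
\[
  \Lambda(t):=\exp\Bigl(K\int_0^t(c_1(s)-\omega)_+\dd s\Bigr).
\]

\begin{prp}[\textit{\textbf{Tail estimate}}]
  \label{prp:tail}
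  For all $n\geq1$ and $t\geq0$,
  \begin{equation}
    \label{eq:tail}
    G_n(t)\leq G_n(0)+\frac{\Lambda(t)}{\phi_n^2}
    \Bigl(\varrho\,\phi_N^2+\sum_{i<n}\phi_i^2c_i(0)\Bigr).
  \end{equation}
\end{prp}

\begin{proof}
  Fix $n$ and $\varepsilon>0$, call $B$ the quantity in brackets, and
  let
  \[
    r_j(t):=G_n(0)+B\Lambda(t)v_j+\varepsilon(1+t).
  \]
  We claim that $G_j(t)<r_j(t)$ for all $j\geq1$ and $t\geq0$. Taking
  $j=n$ and $\varepsilon\to0$ then gives \eqref{eq:tail}.

  The claim holds at $t=0$, because $\phi$ is increasing and so
  \[
    G_j(0)\leq G_n(0)+\sum_{j\leq i<n}c_i(0)\leq G_n(0)+Bv_j .
  \]
  It holds at all times if $j\leq N$, since then
  $G_j\leq\varrho\leq Bv_j$, and also if $j>\varrho/\varepsilon$, since
  then $G_j<\varepsilon$. Only finitely many indices remain. Hence, if
  the claim fails, it fails at a first time $t>0$ and for some $j>N$,
  and at that time
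  \[
    G_j=r_j,\qquad G_{j\pm1}\leq r_{j\pm1},\qquad
    \ddt G_j\geq\ddt r_j .
  \]
  The first two relations give $G_{j-1}-G_j\leq B\Lambda d_{j-1}$ and
  $G_j-G_{j+1}\geq B\Lambda d_j$. Thus, by \eqref{eq:G}, \eqref{eq:N}
  and the definition of $K$,
  \begin{align*}
    \ddt G_j
    &\leq B\Lambda\,(c_1a_{j-1}d_{j-1}-b_jd_j)
     \leq B\Lambda\,(c_1-\omega)\,a_{j-1}d_{j-1}\\
    &\leq B\Lambda\,K(c_1-\omega)_+\,v_j=\ddt r_j-\varepsilon ,
  \end{align*}
  which contradicts the third.
\end{proof}

\begin{cor}
  \label{cor:moment}
  The moment $M_\phi(t):=\sum_{i\geq1}\phi_ic_i(t)$ satisfies
  \[
    M_\phi(t)\leq M_\phi(0)+\Lambda(t)
    \Bigl(\frac{2\varrho\,\phi_N^2}{\phi_1}+M_\phi(0)\Bigr)
    \qquad\text{for all $t\geq0$.}
  \]
\end{cor}

\begin{proof}
  With $\phi_0:=0$ we have
  $M_\phi=\sum_{n\geq1}(\phi_n-\phi_{n-1})G_n$. For $i\geq1$,
  \begin{equation}
    \label{eq:telescope}
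    \sum_{n>i}\frac{\phi_n-\phi_{n-1}}{\phi_n^2}
    \leq\int_{\phi_i}^\infty\frac{\mathrm{d}y}{y^2}=\frac1{\phi_i},
  \end{equation}
  and hence the same sum over all $n\geq1$ is at most $2/\phi_1$. Now
  multiply \eqref{eq:tail} by $\phi_n-\phi_{n-1}$, sum over $n$, and
  exchange the sums in $n$ and $i$, all terms being non-negative.
\end{proof}

\section{On the monomer density and the propagation of moments}
\label{sec:moments}

It remains to bound $\Lambda$. This is where subcriticality enters.

\begin{prp}[\textit{\textbf{Integrability of the monomer excess}}]
  \label{prp:monomer}
  Let $0<\varrho<\varrho_s$ and $\overline z<\omega<z_s$. There is a
  constant $I$, depending only on $\varrho$, $\omega$ and the
  coefficients, such that every solution of density $\varrho$ satisfies
  \[
    \int_0^\infty(c_1(t)-\omega)_+\dd t\leq I .
  \]
\end{prp}

\begin{proof}
  We first check that $c_i(t)>0$ for all $i$ and all $t>0$, so that we
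  may take logarithms. By \eqref{eq:BD} and \eqref{eq:flux} the $c_i$
  are Lipschitz and, for suitable constants $\lambda_i$ and almost
  every $t$,
  \[
    \ddt c_1+\lambda_1c_1\geq b_2c_2,\qquad
    \ddt c_i+\lambda_ic_i\geq b_{i+1}c_{i+1}+a_{i-1}c_1c_{i-1}
    \quad(i\geq2).
  \]
  Some $c_m$ is positive at $t=0$, hence at all times. Positivity on
  $(0,\infty)$ then passes to $c_{m-1},\dots,c_1$, and afterwards to
  $c_{m+1},c_{m+2},\dots$.

  Let $z:=(\overline z+\omega)/2$, $q_i:=Q_iz^i$ and $u_i:=c_i/q_i$.
  Then $W_i=za_iq_i(u_1u_i-u_{i+1})$, so that
  \[
    D_i:=W_i\log\frac{u_1u_i}{u_{i+1}}\geq0 .
  \]

  \smallskip\noindent
  \emph{Step 1: an excess of monomers forces dissipation.}
  Since $z>\overline z$, we can fix $\ell$ such that
  $\sum_{i\leq\ell}iq_i>\varrho$. By \eqref{eq:density}, at each time
  one of $u_1,\dots,u_\ell$ is less than $1$. If $c_1>\omega$ then
  $u_1=c_1/z>1$, so there is $i<\ell$ with $u_i\geq1>u_{i+1}$. For this
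  $i$,
  \[
    D_i\geq za_iq_i(u_1-1)\log u_1=a_iq_i(c_1-z)\log\frac{c_1}{z}.
  \]
  Therefore, at every positive time,
  \begin{equation}
    \label{eq:D}
    \sum_{i<\ell}D_i\geq\kappa\,(c_1-\omega)_+,
    \qquad\text{where}\quad
    \kappa:=\log\Bigl(\frac{\omega}{z}\Bigr)\min_{i\leq\ell}a_iq_i>0 .
  \end{equation}

  \smallskip\noindent
  \emph{Step 2: the total dissipation is bounded.}
  By \eqref{eq:b}, $q_{i+1}/q_i\to z/z_s\in(0,1)$. Hence $q_i$ decays
  exponentially, and there is $L>0$, independent of the solution, such
  that $\log u_i\leq\log(\varrho/q_i)\leq Li$ for all $i$. The
  truncated free energy
  \[
    H_n:=\sum_{i=1}^n q_i\,(u_i\log u_i-u_i+1)
  \]
  thus satisfies $0\leq H_n\leq\overline H:=L\varrho+\sum_{i\geq1}q_i$.
  Let $n>\ell$. A summation by parts in \eqref{eq:BD} gives, for almost
  every $t>0$,
  \begin{equation}
    \label{eq:H}
    \ddt H_n=\sum_{i=1}^n\log u_i\,\ddt c_i
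    =-\sum_{i<n}D_i-W_n\log u_n-\log u_1\sum_{i\geq n}W_i .
  \end{equation}
  Since $-u\log u\leq1$ for $u>0$,
  \[
    -W_n\log u_n=-a_nc_1q_n\,u_n\log u_n+b_{n+1}c_{n+1}\log u_n
    \leq\varrho\,a_nq_n+Ln\,b_{n+1}c_{n+1}.
  \]
  We integrate \eqref{eq:H} over $[s,t]\subset(0,\infty)$, where $H_n$
  is Lipschitz, and use \eqref{eq:D}. With
  $\beta_n:=\int_s^tb_{n+1}c_{n+1}$ this yields
  \[
    \kappa\int_s^t(c_1-\omega)_+
    \leq\overline H+t\varrho\,a_nq_n+Ln\beta_n
    +\max_{[s,t]}|\log u_1|\,\sum_{i\geq n}\int_s^t|W_i| .
  \]
  As $n\to\infty$ the second term tends to zero by \eqref{eq:a}, and
  the fourth by \eqref{eq:flux}. Moreover \eqref{eq:flux} gives
  $\sum_n\beta_n<\infty$, so that $\liminf_n n\beta_n=0$. The left-hand
  side is therefore at most $\overline H$. Letting $s\to0$ and
  $t\to\infty$ proves the result with $I=\overline H/\kappa$.
\end{proof}

Choose $\omega=(\overline z+z_s)/2$. Corollary \ref{cor:moment} and
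Proposition \ref{prp:monomer} show that, for every admissible weight
$\phi$ and every subcritical solution,
\begin{equation}
  \label{eq:final}
  \sup_{t\geq0}M_\phi(t)\leq\bigl(1+e^{KI}\bigr)M_\phi(0)
  +\frac{2\varrho\,\phi_N^2}{\phi_1}\,e^{KI},
\end{equation}
where $K$, $N$ and $I$ depend only on $\phi$, $\varrho$ and the
coefficients. To prove the theorems it is enough to check
\eqref{eq:admissible} for the two weights.

\begin{proof}[Proof of Theorem \ref{thm:alg}]
  For $\phi_j=j^k$ we have $v_j/v_{j-1}\to1$ and, by the mean value
  theorem, $d_j\sim2k\,j^{-1}v_j$. Hence $d_j/d_{j-1}\to1$ and
  $a_{j-1}d_{j-1}/v_j=O(j^{\gamma-1})$, which is bounded because
  $\gamma\leq1$. So \eqref{eq:final} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
  For $\phi_j=\exp(\alpha j^\mu)$ with $0<\mu<1$ we again have
  $v_j/v_{j-1}\to1$, and now $d_j\sim2\alpha\mu\,j^{\mu-1}v_j$. Hence
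  $d_j/d_{j-1}\to1$ and $a_{j-1}d_{j-1}/v_j=O(j^{\gamma+\mu-1})$, which
  is bounded because $\mu\leq1-\gamma$. So \eqref{eq:final} applies.
\end{proof}

\begin{rem}
  \label{rem:endpoint}
  Read literally, the range $0<\mu\leq1-\gamma$ in
  \cite[Theorem 1.2]{CEL} includes the purely exponential case
  $\gamma=0$, $\mu=1$. In that case $\alpha$ has to be restricted. For
  example, if $a_i=b_i=1$ then $z_s=1$, and the solution which starts
  from monomers alone satisfies $c_i(t)\to\overline z^{\,i}$ for each
  $i$ \cite{BC88,BCP86}. By Fatou's lemma, $\mathcal E_1(t)\to\infty$
  whenever $e^\alpha\overline z\geq1$.

  Under the natural restriction $e^\alpha\overline z<z_s$, Theorem
  \ref{thm:exp} does hold for $\gamma=0$, $\mu=1$. Choose
  $\omega>\overline z$ and $p>1$ with $e^{p\alpha}\omega<z_s$, take
  $\phi_j=e^{\alpha j}$, and replace the squares in Section
  \ref{sec:tail} by $p$-th powers. Then $K$ is finite because $(a_i)$
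  is bounded. The limit in \eqref{eq:admissible} was used only to
  obtain \eqref{eq:N}, which now follows from
  $d_j/d_{j-1}=e^{-p\alpha}>\omega/z_s$. The bound in
  \eqref{eq:telescope} becomes $\phi_i^{1-p}/(p-1)$, which changes only
  the constants in Corollary \ref{cor:moment}, and Proposition
  \ref{prp:monomer} applies as before.
\end{rem}

\end{document}
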